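\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{mainrem}[mainthm]{Remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CF}{\mathcal{CF}^{s.a.}}
\newcommand{\bd}{\partial\Omega}

\title{A short proof of gap continuity for exterior Landau-Robin hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goffeng and Schrohe proved that the Landau-Robin hamiltonian outside a compact
smooth domain depends continuously, in the gap topology, on its
pseudo-differential Robin data. We give a short proof which uses no fundamental
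solution, layer potentials or symbolic calculus. The domains of any two Robin
realizations are related by an explicit shear of the magnetic Sobolev space.
The resulting identity reduces self-adjointness and the Fredholm property to
the Neumann case, and gives a Lipschitz bound for the gap at each point.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a simple proof of the main theorem of
Goffeng and Schrohe \cite[Theorem 1]{GS}: exterior Landau-Robin hamiltonians
vary continuously in the gap topology when the Robin data vary. By the work of
Booss-Bavnbek, Lesch and Phillips \cite{BLP}, this is the property needed to
attach a spectral flow to a path of Robin data. For a fixed boundary condition,
the spectrum had been studied in \cite{PR} (Dirichlet), \cite{Pe} (Neumann) and
\cite{KP,GKP} (Robin).

The proof in \cite{GS} starts from the fundamental solution of the Landau
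hamiltonian, which is continued analytically and expanded at the diagonal. It
goes on to establish mapping properties of the layer potentials, to construct
Poisson operators by inverting pseudo-differential operators on the boundary,
and to express a resolvent difference through a Robin-to-Robin operator.
Related resolvent formulas on bounded Lipschitz domains are due to Gesztesy and
Mitrea \cite{GM}.

Two general methods also bear on the problem. One is the perturbation theory of
quadratic forms \cite[Chapter VI]{Ka}, recently applied by de Oliveira
\cite{dO} to exterior magnetic Laplacians with a bounded vector potential and a
constant Robin coefficient. To reach the theorem of \cite{GS} in that way, one
has to convert the given norm on the Robin data into a form norm by duality and
interpolation, apply a convergence theorem for forms, identify the operator
domain by a regularity argument for the non-local Robin problem, and treat the
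Fredholm property separately. The other method is to use an abstract continuity
criterion for families of closed operators, such as those of Derezi\'nski and
Wrochna \cite[Section 3.6]{DW} or Prokhorova \cite[Appendix]{Pr}. It leaves
self-adjointness and the Fredholm property to be checked by other means.

We use neither method. A function satisfying one Robin condition can be made to
satisfy another by correcting its normal derivative while keeping its boundary
values. The correction is a compact operator, linear in the change of Robin
data. Compactness carries self-adjointness and the Fredholm property over from
the Neumann case, and linearity gives the gap estimate.

The idea of moving a perturbation from the boundary condition into the operator
is an old one. It underlies Greiner's perturbation theory for generators
\cite{Gre}, where the correction solves the homogeneous equation, and it is
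used for normal boundary conditions by Grubb \cite[Section 1.6]{Gru}. Varying
domains are also parametrized by a fixed space in \cite{DW}. The observation
made here is that a correction taken directly from the trace theorem, unrelated
to the Landau hamiltonian, is enough to prove the whole theorem.

\subsection{Setup}

Fix $b>0$ and $d\geq 1$. On $\R^{2d}$ we put
$$A(x):=\tfrac b2(-x_2,x_1,\ldots,-x_{2d},x_{2d-1}),\qquad
\nabla_A:=\nabla+iA,\qquad L_b:=-\nabla_A\cdot\nabla_A,$$
and we write $\sigma_L:=\{b(2q+d):q=0,1,2,\ldots\}$ for the set of Landau
levels. Let $\Omega:=\R^{2d}\setminus K$, where $K$ is a compact domain with
smooth boundary, and let $\nu$ be the outward unit normal of $\Omega$. The
Hilbert space $H^k_A(\Omega)$ consists of those $u$ for which
$\nabla_A^ju\in L^2(\Omega)$, $0\leq j\leq k$. Over bounded sets its norm is
equivalent to the usual $H^k$-norm. Hence $\gamma u:=u|_{\bd}$ and
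$\partial_Nu:=\nu\cdot(\nabla_Au)|_{\bd}$ define bounded operators
$$\gamma:H^2_A(\Omega)\to H^{3/2}(\bd),\qquad
\partial_N:H^2_A(\Omega)\to H^{1/2}(\bd).$$

As Robin data we admit all \emph{compact} operators
$\tau:H^{3/2}(\bd)\to H^{1/2}(\bd)$ that are symmetric for the inner product of
$L^2(\bd)$. They form a real vector space $\T$, which we give the norm
$\|\cdot\|_\T$ of $\Bo(H^{3/2}(\bd),H^{1/2}(\bd))$. By Rellich's theorem, $\T$
contains the space $\Psi^t(\bd)^{s.a.}$ of formally self-adjoint
pseudo-differential operators of order $t$ for every $t<1$. For $\tau\in\T$,
the Landau-Robin hamiltonian $L^\Omega_{b,\tau}$ is the operator in
$L^2(\Omega)$ acting as $L_b$ on
$$\D_\tau:=\{u\in H^2_A(\Omega):(\partial_N+\tau\gamma)u=0\}.$$
We regard $\D_\tau$ as a closed subspace of $H^2_A(\Omega)$, so that
$L^\Omega_{b,\tau}:\D_\tau\to L^2(\Omega)$ is bounded. Finally,
$\CF(L^2(\Omega))$ is the set of self-adjoint Fredholm operators in
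$L^2(\Omega)$ with the metric
$$d_{gap}(T_1,T_0):=\|(T_1+i)^{-1}-(T_0+i)^{-1}\|_{\Bo(L^2(\Omega))}.$$

\subsection{Main results}

\begin{mainthm}
\label{main}
Let $\mu\in\R\setminus\sigma_L$. For every $\tau\in\T$, the operator
$L^\Omega_{b,\tau}-\mu$ is self-adjoint and Fredholm. For every $\tau_0\in\T$
there is a constant $C=C(b,\Omega,\mu,\tau_0)$ such that
$$d_{gap}(L^\Omega_{b,\tau_1}-\mu,\,L^\Omega_{b,\tau_0}-\mu)
\leq C\,\|\tau_1-\tau_0\|_\T\qquad\text{for all }\tau_1\in\T.$$
In particular, $\tau\mapsto L^\Omega_{b,\tau}-\mu$ is a continuous mapping
$\T\to\CF(L^2(\Omega))$.
\end{mainthm}

Restricting to $\Psi^0(\bd)^{s.a.}$ gives \cite[Theorem 1]{GS}, with the same
topology on the Robin data. The extension to orders $t<1$ announced there is
included as well. The proof is given in Subsection \ref{proofsec}.

\begin{mainrem}
In \cite{GS}, the self-adjointness of $L^\Omega_{b,\tau}$ and its essential
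spectrum are taken as known. A reader who grants these needs only Lemma
\ref{shear} and the second paragraph of the proof of Theorem \ref{main}. These
rest on the trace theorem and the open mapping theorem alone, and they replace
Section 1 and Lemma 2.2 of \cite{GS}.
\end{mainrem}

As in \cite{GS}, the theorem has the following consequence. The later results
of \cite{GS} on computing the spectral flow are not treated in this note.

\begin{maincor}
\label{sf}
Let $\mu\in\R\setminus\sigma_L$ and let $(\tau_t)_{t\in[0,1]}$ be a continuous
path in $\T$. Then $\mathrm{sf}(L^\Omega_{b,\tau_t}-\mu)_{t\in[0,1]}$ is
defined and depends on the path only through $\tau_0$ and $\tau_1$. As a
function of $\tau_1$, it is constant near every point at which
$\mu\notin\sigma(L^\Omega_{b,\tau_1})$.
\end{maincor}

\section{The Landau-Neumann hamiltonian}

This section lists the classical results that we quote and deduces from them
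the well-known properties of the single operator $L^\Omega_{b,0}$. We fix once
and for all a function $\chi\in C^\infty_c(\R^{2d})$ equal to $1$ near $K$.

\subsection{Classical facts}

Besides Rellich's theorem and basic functional analysis, we use the following
three facts.

\begin{enumerate}
\item[(F1)] \emph{The Landau hamiltonian without obstacle.} The operator $L_b$
is essentially self-adjoint on $C^\infty_c(\R^{2d})$ \cite{LS}. Its closure has
spectrum $\sigma_L$ \cite{Fo,La} and domain $H^2_A(\R^{2d})$. (The domain is
found by integrating by parts, since the components of $\nabla_A$ have constant
commutators.) In particular, $v,L_bv\in L^2(\R^{2d})$ implies
$v\in H^2_A(\R^{2d})$.

\item[(F2)] \emph{The trace theorem} \cite[Chapter 1, Theorem 8.3]{LM}. If $G$
is a bounded open set with smooth boundary, then
$u\mapsto(u|_{\partial G},\partial_\nu u)$ is bounded from $H^2(G)$ to
$H^{3/2}(\partial G)\oplus H^{1/2}(\partial G)$ and has a bounded right
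inverse.

\item[(F3)] \emph{Local regularity for the ordinary Neumann problem}
\cite[Theorems 4.16 and 4.18]{McL}. If $u\in H^1_{loc}(\overline\Omega)$ is a
weak solution of $-\Delta u=h$, $\partial_\nu u=g$, where
$h\in L^2_{loc}(\overline\Omega)$ and $g\in H^{1/2}(\bd)$, then
$u\in H^2_{loc}(\overline\Omega)$.
\end{enumerate}

For $u\in H^2_A(\Omega)$ and $v\in H^1_A(\Omega)$ we have Green's formula
\begin{equation}
\label{green}
\langle L_bu,v\rangle_{L^2(\Omega)}
=\langle\nabla_Au,\nabla_Av\rangle_{L^2(\Omega)}
-\langle\partial_Nu,\gamma v\rangle_{L^2(\bd)}.
\end{equation}
Indeed, this is the divergence theorem when $v$ has bounded support, and
$\chi_0(\cdot/n)v\to v$ in $H^1_A(\Omega)$ for any
$\chi_0\in C_c^\infty(\R^{2d})$ equal to $1$ near the origin. By
\eqref{green}, $L^\Omega_{b,\tau}$ is symmetric for every $\tau\in\T$. It is
densely defined since $C^\infty_c(\Omega)\subseteq\D_\tau$.

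\subsection{Self-adjointness and essential spectrum}

The next lemma is known, cf.\ \cite{Pe,KP}. We include the standard cut-off
argument for completeness.

\begin{lem}
\label{neumann}
The operator $L^\Omega_{b,0}$ is self-adjoint and its essential spectrum is
contained in $\sigma_L$. Consequently, $L^\Omega_{b,0}-z:\D_0\to L^2(\Omega)$
is Fredholm of index zero for all $z\in\C\setminus\sigma_L$.
\end{lem}

\begin{proof}
For $u\in H^1_A(\Omega)$, we extend $(1-\chi)u$ by zero to $\R^{2d}$, where
\begin{equation}
\label{cutoff}
(L_b-z)\big((1-\chi)u\big)
=(1-\chi)(L_b-z)u+2\nabla\chi\cdot\nabla_Au+(\Delta\chi)u.
\end{equation}

Since $L^\Omega_{b,0}$ is symmetric and non-negative, self-adjointness follows
once $L^\Omega_{b,0}+1$ is shown to be onto. Given $f\in L^2(\Omega)$, the
Riesz representation theorem provides $u\in H^1_A(\Omega)$ with
$\langle\nabla_Au,\nabla_Av\rangle+\langle u,v\rangle=\langle f,v\rangle$ for
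all $v\in H^1_A(\Omega)$. This is the weak form of $(L_b+1)u=f$,
$\partial_Nu=0$, that is, of
$$-\Delta u=f+2iA\cdot\nabla u-(1+|A|^2)u,\qquad
\partial_\nu u=-i(\nu\cdot A)\gamma u.$$
Thus $\chi u\in H^2_A(\Omega)$ by (F3), while $(1-\chi)u\in H^2_A(\Omega)$ by
\eqref{cutoff} and (F1). Hence $u\in\D_0$, and
$L^\Omega_{b,0}+1:\D_0\to L^2(\Omega)$ is an isomorphism.

Suppose that some $\mu\in\R\setminus\sigma_L$ lies in the essential spectrum.
By Weyl's criterion, there is an $L^2$-orthonormal sequence $u_n\in\D_0$ with
$(L_b-\mu)u_n\to0$. Then $(L_b+1)u_n\to0$ weakly in $L^2(\Omega)$, so
$u_n\to0$ weakly in $H^2_A(\Omega)$, and $u_n\to0$ in
$H^1_{loc}(\overline\Omega)$ by Rellich's theorem. Therefore $\chi u_n\to0$
and, by \eqref{cutoff}, $(L_b-\mu)((1-\chi)u_n)\to0$ in $L^2$. As
$\mu\notin\sigma_L$, (F1) gives $(1-\chi)u_n\to0$ in $L^2$. This contradicts
$\|u_n\|_{L^2(\Omega)}=1$.
\end{proof}

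\section{Changing the Robin data}

We now compare the domains of two Robin realizations and read off Theorem
\ref{main} from the comparison.

\subsection{A shear of the magnetic Sobolev space}

There is a bounded operator
\begin{equation}
\label{lift}
E:H^{1/2}(\bd)\to H^2_A(\Omega)\qquad\text{with}\qquad
\gamma E=0,\quad\partial_NE=1.
\end{equation}
To construct $Eg$, take an open ball $B\supseteq\mathrm{supp}\,\chi$, apply the
right inverse from (F2) on $\Omega\cap B$ to the data $(0,g)$ on $\bd$ and
$(0,0)$ on $\partial B$, and multiply by $\chi$. Since $Eg$ vanishes on $\bd$,
we have $\partial_NEg=\partial_\nu Eg=g$.

\begin{lem}
\label{shear}
Let $\tau_0,\tau_1\in\T$ and set $S:=E(\tau_1-\tau_0)\gamma$, a compact
operator on $H^2_A(\Omega)$. Then $1-S$ restricts to an isomorphism
$\D_{\tau_0}\to\D_{\tau_1}$. In particular, for all $z\in\C$,
\begin{equation}
\label{key}
(L^\Omega_{b,\tau_1}-z)(1-S)=(L^\Omega_{b,\tau_0}-z)-(L_b-z)S
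\qquad\text{on }\D_{\tau_0}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lift}, $\gamma S=0$ and $\partial_NS=(\tau_1-\tau_0)\gamma$. Hence
$S^2=0$, so that $1-S$ is invertible on $H^2_A(\Omega)$, and
$(\partial_N+\tau_1\gamma)(1-S)=\partial_N+\tau_0\gamma$.
\end{proof}

\subsection{Gap continuity and the proof of Theorem \ref{main}}
\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
First take $\tau_0=0$ and $\tau_1=\tau$ in \eqref{key}. The last term is
compact from $\D_0$ to $L^2(\Omega)$. By Lemma \ref{neumann},
$L^\Omega_{b,\tau}-z:\D_\tau\to L^2(\Omega)$ is therefore Fredholm of index
zero for all $z\notin\sigma_L$, and in particular for $z=\mu$. For non-real $z$
it is injective by symmetry, hence bijective. Thus $L^\Omega_{b,\tau}$ is
self-adjoint.

Now let $\tau_0,\tau_1\in\T$ be arbitrary, and put $z:=\mu-i$ and
$R_j:=(L^\Omega_{b,\tau_j}-z)^{-1}$. Multiplying \eqref{key} by $R_1$ on the
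left and by $R_0$ on the right gives $(1-S)R_0=R_1-R_1(L_b-z)SR_0$, that is,
\begin{equation}
\label{resolvent}
R_1-R_0=\big(R_1(L_b-z)E-E\big)(\tau_1-\tau_0)\gamma R_0.
\end{equation}
Here $\|R_1\|_{\Bo(L^2(\Omega))}\leq1$ by self-adjointness, and
$R_0:L^2(\Omega)\to H^2_A(\Omega)$ is bounded by the open mapping theorem. It
follows that $\|R_1-R_0\|_{\Bo(L^2(\Omega))}\leq C\|\tau_1-\tau_0\|_\T$ with
$$C:=\big(\|(L_b-z)E\|_{H^{1/2}\to L^2}+\|E\|_{H^{1/2}\to L^2}\big)\,
\|\gamma R_0\|_{L^2\to H^{3/2}},$$
which does not depend on $\tau_1$.
\end{proof}

\begin{remark}
The operator $\mathcal K:=E-R_1(L_b-z)E$ satisfies $(L_b-z)\mathcal K=0$ and
$(\partial_N+\tau_1\gamma)\mathcal K=1$. It is thus the Poisson operator of the
Robin problem, and \eqref{resolvent} recovers the resolvent formula of
\cite[Lemma 2.2]{GS}. There $\mathcal K$ is assembled from layer potentials and
a Robin-to-Robin operator, and the resulting constant depends on both $\tau_0$
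and $\tau_1$.
\end{remark}

\begin{remark}
For $\tau\in\Psi^0(\bd)^{s.a.}$, the Landau-Robin hamiltonian is often defined
as the self-adjoint operator associated with the form
$\|\nabla_Au\|^2+\langle\tau\gamma u,\gamma u\rangle$ on $H^1_A(\Omega)$. By
\eqref{green}, that operator extends $L^\Omega_{b,\tau}$. Both are
self-adjoint, so they are equal, and Theorem \ref{main} holds for either
definition.
\end{remark}

\subsection{The spectral flow}

We recall from \cite{BLP} that the spectral flow is defined for all continuous
paths in $\CF(L^2(\Omega))$, is additive under concatenation, is invariant
under homotopies with fixed end-points, and vanishes on paths of invertible
operators. Moreover, the invertible operators form an open subset of
$\CF(L^2(\Omega))$.

\begin{proof}[Proof of Corollary \ref{sf}]
The spectral flow is defined by Theorem \ref{main}. Two paths in the normed
space $\T$ with the same end-points are linearly homotopic, so they give the
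same spectral flow. If $\mu\notin\sigma(L^\Omega_{b,\tau_1})$, then
$L^\Omega_{b,\tau}-\mu$ is invertible for all $\tau$ in a ball around $\tau_1$.
Prolonging the path by a segment in this ball does not change the spectral
flow.
\end{proof}

\end{document}
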